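# Every cofinitary group is isomorphic to a free factor of a maximal cofinitary group

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a free product of continuum many nontrivial groups is isomorphic to a maximal cofinitary group if and only if each factor is isomorphic to a cofinitary group. For a Borel family of factors, the maximal group can be taken Borel. The same construction extends every Borel cofinitary group that is not oligomorphic to a Borel maximal cofinitary group.

## Introduction

Zorn's lemma extends any cofinitary group to a maximal one, but it tells us neither how complicated the result is nor what it is as an abstract group. On the first point, the analogy with mad families, which are never analytic [Ma], proved misleading:

**Theorem ([HS2]):** Some maximal cofinitary group is Borel.

Mejak and Schrittesser [MS] obtained an $F_\sigma$ example, isomorphic to the free group $F_{\mathfrak c}$ of rank $\mathfrak c=2^{\aleph_0}$.

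The second point is the isomorphism problem: which abstract groups occur as maximal cofinitary groups? Countable groups do not ([Ad], [Tr]), and Blass deduced from the first part of the next theorem that abelian groups do not.

**Theorem ([Ka]):** A maximal cofinitary group has finitely many orbits. Under Martin's axiom, there is a locally finite maximal cofinitary group.

The most recent progress is due to Schembecker:

**Theorem ([Sc]):** For every finite group $K$, there is an $F_\sigma$ maximal cofinitary group isomorphic to $F_{\mathfrak c}\times K$.

To our knowledge, these were the only isomorphism types known to occur among Borel maximal cofinitary groups. We solve the isomorphism problem up to a free factor:

**Theorem:** A group $H$ is isomorphic to a cofinitary group if and only if $H*F_{\mathfrak c}$ is isomorphic to a maximal cofinitary group. If $H$ is a Borel cofinitary group, the maximal group can be taken Borel.

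More generally, we determine which free products of $\mathfrak c$ nontrivial groups occur (Corollary 14). In particular, there are $2^{\mathfrak c}$ isomorphism types. If $H$ is not oligomorphic, we need not even change its action, so we obtain a Borel form of Zorn's lemma for such groups (Corollary 15). This also gives restrictions: a maximal cofinitary group satisfies no nontrivial law and is not locally nilpotent. We do not obtain a full classification. In particular, we do not determine which freely indecomposable groups occur.

The idea of reserving for each permutation $f$ a set that codes $f$, and of making the group agree with $f$ on a homogeneous part of that set, comes from [HS1] and [HS2]. The constructions in [HS2] and [MS] start from a free group acting on finite blocks, and use counting within the blocks. We use neither, which allows arbitrary factors. Instead we force the fixed points of a word to travel around directed circuits, and we break each circuit once. Claim 3 extends the idea behind Kastermans' orbit theorem, and Claim 12 is a uniform version of Törnquist's proof [To] of Mathias' theorem.

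## The main theorem

We work in $ZFC$. "Almost all" means all but finitely many.

**Definition 1:**

a. A subgroup of $S_\infty=Sym(\omega)$ is *cofinitary* if each of its elements other than $1$ has finitely many fixed points. It is *maximal cofinitary* if it is also contained in no larger cofinitary group. An abstract group is *representable* if it is isomorphic to a cofinitary group.

b. $H\le S_\infty$ is *oligomorphic* if it has finitely many orbits on $\omega^k$ for every $k$.

c. An *escape* for $H\le S_\infty$ is a pair of sequences $(x_n)$, $(s_n)$ that together list $\omega$ without repetition, such that for every $u\in H\setminus\{1\}$ we have $u(s_n)\in\{x_i:i>n\}$ for almost all $n$.

d. A family $(H_i:i\in2^\omega)$ of subgroups of $S_\infty$ is *Borel* if $\{(i,u):u\in H_i\}$ is Borel and some Borel function chooses an element of each $H_i\setminus\{1\}$.

**Theorem 2:** Let $(H_i:i\in2^\omega)$ be nontrivial cofinitary groups, each of which has an escape. There are $\varphi_i\in S_\infty$ such that the group $G$ generated by the conjugates $\varphi_iH_i\varphi_i^{-1}$ has the following properties:

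a. $G$ is cofinitary and is the free product of these conjugates.

b. Every permutation of $\omega$ agrees with some element of $G$ at infinitely many points. Hence $G$ is a maximal cofinitary group.

c. If the family is Borel and the escapes can be chosen as a Borel function of $i$, then $G$ can be taken Borel.

We first show that escapes are easy to find. The rest of this section proves Theorem 2.

**Claim 3:**

a. A cofinitary group that is not oligomorphic has an escape.

b. Identify $\omega$ with the set of nonempty finite injective sequences of natural numbers. For $H\le S_\infty$, let $\hat H\cong H$ be the group given by the coordinatewise action on this set. If $H$ is cofinitary, so is $\hat H$. A single pair of sequences is an escape for all such $\hat H$.

**Proof:** We choose $x_0,s_0,x_1,s_1,\dots$ in this order. Let $x_n$ be the least number not yet listed, and put $E_n=\{x_i:i\le n\}\cup\{s_i:i<n\}$. It suffices to choose $s_n\notin E_n$ so that every $u$ in the group satisfies $u(s_n)\notin E_n$ for almost all $n$. Indeed, if $u\neq1$, then $u(s_n)\ne s_n$ for almost all $n$. Also, $u(s_n)=s_m$ with $m>n$ implies $u^{-1}(s_m)\in E_m$, which holds for only finitely many $m$.

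a. Take the least $k\ge0$ such that $H$ has infinitely many orbits on $\omega^{k+1}$. There is $\bar c\in\omega^k$ such that the tuples $(\bar c,s)$ meet infinitely many orbits. Choose $s_n\notin E_n$ so that the orbit of $(\bar c,s_n)$ is disjoint from $E_n^{k+1}$. Once $u(\bar c)\in E_n^k$, we have $u(s_n)\notin E_n$.

b. Only finitely many injective sequences can be formed from the fixed points of an element $u\ne1$ of $H$. So $\hat H$ is cofinitary. For the escape, choose $s_n$ longer than every sequence in $E_n$. $\square$

**Definition and claim 4:** Let $\mathbf A$ be the set of $f\in S_\infty$ with finitely many fixed points. This is an uncountable Borel set, so after applying a Borel isomorphism we may write the family as $(H_f:f\in\mathbf A)$. Fix an injection $cd:\omega^{<\omega}\to\omega$ and let $R_f=\{cd(f\restriction n):n<\omega\}$. These sets are infinite and pairwise almost disjoint. Now fix $f\in\mathbf A$.

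a. Choose $a_j,b_j\in R_f$ by recursion, each as small as possible subject to:

1. $a_j>b_i$ for $i<j$, and $f(a_j)\notin\{a_i:i\le j\}\cup\{b_i:i<j\}$.
2. $b_j>\max\{a_j,f(a_j),3j+2\}$.

This is possible because $f$ is injective and has finitely many fixed points. Let $P_f=\{a_j,b_j:j<\omega\}$, and let $N_f=\omega\setminus P_f=\{n_0<n_1<\dots\}$. Then $f(a_j)\in N_f$. Only $2j+1$ numbers below $b_j$ lie in $P_f$, so $n_j<b_j$.

b. Let $(x_n),(s_n)$ be an escape for $H_f$. Replace $H_f$ by its conjugate under the bijection $x_j\mapsto b_j$, $s_{2j}\mapsto n_j$, $s_{2j+1}\mapsto a_j$. The definition of an escape now gives:

$(*)$ If $u\in H_f\setminus\{1\}$, then for almost all $y\in N_f$, $u(y)$ is one of the $b_j$ and $u(y)>y$.

c. Fix $h_f\in H_f\setminus\{1\}$. For $a\in\{a_j:j<\omega\}$ put $a'=h_f^{-1}(f(a))$. Let $A_f$ be the set of those $a$ for which $a'$ is one of the $b_j$ and $a'>f(a)$. By $(*)$, $A_f$ is infinite. It is disjoint from $A_f'=\{a':a\in A_f\}$.

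d. For $U\subseteq A_f$, let $\tau_U$ exchange $a$ with $a'$ for each $a\in U$ and fix all other points. For $u\in H_f$ put $u^U=\tau_Uu\tau_U$. Then $\tau_U$ fixes $N_f$ pointwise, and $h_f^U(a)=f(a)$ for $a\in U$. $\square$

The group $G$ will be generated by the conjugates $H_f^{U_f}$, for suitable sets $U_f\subseteq A_f$. The next definition records the moves from $P_f$ to $N_f$ for all choices of $U_f$ at once.

**Definition and claim 5:** A *letter* is a pair $\ell=(f,u)$ with $f\in\mathbf A$ and $u\in H_f\setminus\{1\}$. We call $f$ its *index*. The partial function $p_\ell$ is defined in the following cases only:

1. If $z\in P_f\setminus(A_f\cup A_f')$, $u(z)\in N_f$ and $u(z)<z$, then $p_\ell(z)=u(z)$.
2. If $u=h_f$ and $a\in A_f$, then $p_\ell(a)=p_\ell(a')=f(a)$.

A *step* is a pair $(\ell,z)$ with $z\in dom(p_\ell)$. It *starts* at $z$ and *ends* at $p_\ell(z)$. For $U\subseteq A_f$, the step is *$U$-dead* if $z\in A_f\setminus U$ or $z=a'$ for some $a\in U$. Otherwise it is *$U$-alive*. We have:

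a. $p_\ell$ is at most two-to-one, and $p_\ell(z)<z$ unless $z\in A_f$.

b. If $(\ell,z)$ is $U$-alive, then $u^U(z)=p_\ell(z)$.

c. For almost all $y\in N_f$, the pair $(\ell,(u^U)^{-1}(y))$ is a $U$-alive step ending at $y$. In particular, $(u^U)^{-1}(y)\in P_f$.

d. The sets $dom(p_\ell)$ are infinite, and are almost disjoint for distinct letters.

**Proof:** Clauses (a) and (b) follow directly from the definitions.

For (c), let $t=u^{-1}(y)$ and $z=\tau_U(t)=(u^U)^{-1}(y)$. By $(*)$, we may assume that $t$ is one of the $b_j$ and that $t>y$. If $t\notin A_f'$, then $z=t$ and case 1 applies. Suppose that $t=a'$. Then $h_fu^{-1}$ maps $y$ to $f(a)\in N_f$. By $(*)$, this happens for only finitely many $y$ unless $u=h_f$. If $u=h_f$, then $y=f(a)$, and $z$ is $a$ or $a'$ according as $a\in U$ or not. In both cases the step is $U$-alive.

For (d), the domains are infinite by (c). Letters with different indices have domains inside almost disjoint sets $R_f$. Suppose that $u\neq v$ and that $z$ lies in the domains for both $(f,u)$ and $(f,v)$. One of $u,v$ differs from $h_f$, so $z\notin A_f\cup A_f'$. Thus $vu^{-1}$ maps $u(z)\in N_f$ into $N_f$. By $(*)$, there are only finitely many such $z$. $\square$

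For a finite sequence of letters $w=(\ell_1,\dots,\ell_m)$, let $p_w=p_{\ell_m}\circ\dots\circ p_{\ell_1}$, with $p_\emptyset=id$. This is a finite-to-one partial function.

**Claim 6:** For each $f\in\mathbf A$ there are an infinite $B_f\subseteq A_f$ and a finite or infinite sequence of letters, the *itinerary* of $f$, such that for every finite sequence of letters $w$:

a. If $p_w(f(a))$ is defined for infinitely many $a\in B_f$, then $w$ is an initial segment of the itinerary.

b. If $p_w(f(a))=a$ for infinitely many $a\in B_f$, then this holds for almost all $a\in B_f$.

**Proof:** We choose infinite sets $A_f=X_0\supseteq X_1\supseteq\dots$ and letters $\ell_1,\ell_2,\dots$ so that $q_j=p_{(\ell_1,\dots,\ell_j)}\circ f$ is defined on $X_j$.

At stage $j$, take an infinite $X\subseteq X_j$ on which $q_j(a)=a$ holds always or never. The set $q_j[X]$ is infinite. Choose an infinite $Y_j\subseteq q_j[X]$ that is either contained in some $dom(p_\ell)$ or almost disjoint from all of these domains. Put $X_{j+1}=\{a\in X:q_j(a)\in Y_j\}$. In the first case, let $\ell_{j+1}=\ell$. In the second case, stop and let $B_f=X_{j+1}$. If we never stop, let $B_f\subseteq A_f$ be an infinite set almost contained in every $X_j$. The itinerary is the sequence of the $\ell_j$.

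Suppose that $w$ is not an initial segment of the itinerary, and let $j$ be the length of their longest common initial segment. By Claim 5(d), the domain of the $(j+1)$st letter of $w$ has finite intersection with $Y_j$. Since $q_j$ is finite-to-one, $p_w\circ f$ is defined at only finitely many points of $B_f$. This proves (a). Clause (b) follows from (a) and the choice of $X$ at each stage. $\square$

**Definition 7:**

a. A step whose letter has index $g$ is:

- *catching* if it starts at some $b\in B_g$;
- a *bypass* if it starts at $b'$ for some $b\in B_g$;
- *forbidden* if it starts in $A_g\setminus B_g$;
- *ordinary* in all other cases.

In the first two cases, its letter is $(g,h_g)$ and it ends at $g(b)$.

b. A *circuit of type* $(\ell_1,\dots,\ell_m)$, where $m\ge1$, is a sequence of steps $(\ell_1,z_0),\dots,(\ell_m,z_{m-1})$ in which each step ends where the next one starts, and the last ends at $z_0$. Note that a circuit of a given type is determined by any one $z_j$.

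c. Let $r_f$ be the shortest $w$ such that $p_w(f(a))=a$ for infinitely many $a\in B_f$, if there is such a $w$. It is unique by Claim 6(a).

d. Suppose that $r_f$ exists, $a\in B_f$ and $p_{r_f}(f(a))=a$. The steps from $f(a)$ along $r_f$, followed by the catching step at $a$, form a circuit $C(f,a)$. Otherwise $C(f,a)$ is undefined. By Claim 6(b), if $r_f$ exists, then $C(f,a)$ is defined for almost all $a\in B_f$.

e. Call $a\in B_f$ *redundant* (for $f$) if $C(f,a)$ is defined, all its steps are ordinary or catching, and $a$ is the least starting point of its catching steps.

f. Let $U_f$ be the set of $a\in B_f$ that are not redundant. Let $G$ be the group generated by the groups $H_f^{U_f}$ for $f\in\mathbf A$.

There is no circularity here: redundancy refers to the sets $B_g$, and not to the sets $U_g$. From now on, a step of index $g$ is *alive* if it is $U_g$-alive, and a circuit is alive if all its steps are. Thus:

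- An ordinary step is alive and ends below its starting point.
- A forbidden step is dead.
- The catching step at $b$ is alive if and only if $b$ is not redundant.
- The bypass at $b'$ is alive if and only if $b$ is redundant.

The following claim says that all indices that take part in a circuit see the same circuit.

**Claim 8:** Let $\mathcal C$ be an infinite set of circuits of one type, and let $f$ be the index of the $j$th letter of this type. Suppose that the $j$th step of each $C\in\mathcal C$ is catching or a bypass, and write its end point as $f(a_C)$ with $a_C\in B_f$. Then:

a. Whenever $C(f,a_C)$ is defined, it has the same set of steps as $C$.

b. If the $j$th steps are all catching, then $C(f,a_C)$ is defined for almost all $C\in\mathcal C$.

**Proof:** The points $a_C$ are distinct. Let $v$ be the type, read cyclically starting after its $j$th letter. For every $n$, the function $p_{v^n}$ is defined at each $f(a_C)$. By Claim 6(a), the itinerary of $f$ is $vvv\cdots$. So the infinite walk that starts at $f(a_C)$ and follows the itinerary goes around $C$ forever.

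If $r_f$ exists, the same argument applies to the infinitely many circuits $C(f,a)$. So whenever $C(f,a_C)$ is defined, the same walk goes around it forever. This proves (a).

In (b), the sequence $v$ without its last letter takes $f(a_C)$ to $a_C$ for every $C\in\mathcal C$. Hence $r_f$ exists, and Definition 7(d) applies. $\square$

**Claim 9:** There are only finitely many alive circuits of each type.

**Proof:** Suppose that $\mathcal C$ is an infinite set of alive circuits of one type. After shrinking $\mathcal C$, we may assume that for each $j$, the $j$th steps are all of the same kind. None of them is forbidden.

Suppose that the $j$th steps are bypasses, and use the notation of Claim 8. As these steps are alive, each $a_C$ is redundant. So $C(f,a_C)$ is defined and contains no bypass. This contradicts Claim 8(a).

Hence all steps are ordinary or catching. Ordinary steps go down, so every circuit in $\mathcal C$ has a catching step. Shrink $\mathcal C$ again, so that for some fixed $j$, the $j$th step is always a catching step with least starting point. By Claim 8, for almost all $C\in\mathcal C$, the circuit $C(f,a_C)$ is defined and has the same steps as $C$. Then $a_C$ is redundant, so the $j$th step of $C$ is dead, a contradiction. $\square$

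**Claim 10:** $G$ is cofinitary and is the free product of the groups $H_f^{U_f}$.

**Proof:** A nontrivial element of the abstract free product is conjugate either to a nontrivial element of one factor or to a cyclically reduced word of length at least $2$. The factors are cofinitary. So it suffices to show that
$$\gamma=u_m^{U_{f_m}}\cdots u_1^{U_{f_1}}$$
has finitely many fixed points whenever $m\ge2$, $u_j\in H_{f_j}\setminus\{1\}$, and $f_j\ne f_{j+1}$ for all $j$. Here subscripts are read modulo $m$.

For a fixed point $z_0$ of $\gamma$, put $z_j=u_j^{U_{f_j}}(z_{j-1})$, so that $z_m=z_0$. Each $z_j$ is an injective function of $z_0$. Use Claim 5(c) and the almost disjointness of the sets $P_f$. After discarding finitely many $z_0$, we have for all $j$:

1. $z_j\notin P_{f_j}\cap P_{f_{j+1}}$.
2. If $z_j\in N_{f_j}$, then $((f_j,u_j),z_{j-1})$ is an alive step ending at $z_j$. In particular, $z_{j-1}\in P_{f_j}$.
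3. If $z_{j-1}\in N_{f_j}$, then $((f_j,u_j^{-1}),z_j)$ is an alive step ending at $z_{j-1}$. In particular, $z_j\in P_{f_j}$.

Suppose that $z_j\in N_{f_j}$ for some $j$. By (2) and (1), $z_{j-1}\in N_{f_{j-1}}$. Going around the cycle, the hypothesis of (2) holds for every $j$. So $z_0$ is the initial point of an alive circuit of type $((f_1,u_1),\dots,(f_m,u_m))$.

Otherwise $z_j\in P_{f_j}$ for every $j$. By (1), the hypothesis of (3) holds for every $j$. So $z_0$ is the initial point of an alive circuit of type $((f_m,u_m^{-1}),\dots,(f_1,u_1^{-1}))$.

By Claim 9, there are only finitely many such $z_0$. $\square$

**Claim 11:** Every $f\in S_\infty$ agrees with an element of $G$ at infinitely many points, and $G$ is a maximal cofinitary group.

**Proof:** If $f\notin\mathbf A$, use the identity. So let $f\in\mathbf A$. If $U_f$ is infinite, then $h_f^{U_f}$ agrees with $f$ on $U_f$, and we are done.

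Otherwise almost all $a\in B_f$ are redundant. Write $r_f=(\ell_1,\dots,\ell_m)$. We show that for almost all redundant $a$, the first $m$ steps of $C(f,a)$ are alive.

These steps are ordinary or catching, so a dead one is a catching step at a redundant point. Suppose that for some $j\le m$ and infinitely many redundant $a$, the $j$th step of $C(f,a)$ is the catching step at a redundant $b\in B_g$, where $g$ is the index of $\ell_j$. By Claim 8(a), $C(g,b)$ and $C(f,a)$ have the same steps. Each of $a$ and $b$ is the least starting point of a catching step in this set, so $a=b$. Thus $p_{(\ell_1,\dots,\ell_{j-1})}(f(a))=a$ for infinitely many $a$, contrary to the minimality of $r_f$.

By Claim 5(b), the element $\gamma\in G$ spelled by $r_f$ maps $f(a)$ to $a$ for almost all $a\in B_f$. Hence $\gamma^{-1}$ agrees with $f$ infinitely often.

Finally, let $G'\supseteq G$ be cofinitary and let $f\in G'$. Choose $\delta\in G$ that agrees with $f$ infinitely often. Then $\delta^{-1}f\in G'$ has infinitely many fixed points, so $f=\delta\in G$. $\square$

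It remains to prove Theorem 2(c). The main point is to choose the sets $Y_j$ in Claim 6 in a Borel way.

**Claim 12:** Let $\mathcal D$ be an analytic family of pairwise almost disjoint infinite subsets of $\omega$. There are Borel functions assigning to each infinite $Y\subseteq\omega$ an infinite $Y^*\subseteq Y$ and a set $D(Y)\subseteq\omega$ such that:

a. $Y^*$ is contained in $D(Y)$ or disjoint from it.

b. Every member of $\mathcal D$ other than $D(Y)$ has finite intersection with $Y^*$.

**Proof:** Let $T$ be a tree on $2\times\omega$ that projects onto $\mathcal D$. Write $\sigma_t$ for the first coordinate of $t\in T$. Let $Q$ be the set of pairs $(t,t')\in T^2$ for which $\sigma_t$ and $\sigma_{t'}$ are incompatible. On $Q$, put $(r,r')\prec(t,t')$ if $r,r'$ extend $t,t'$ respectively and $\sigma_r(n)=\sigma_{r'}(n)=1$ for some $n\ge\max\{lg(t),lg(t')\}$.

An infinite descending sequence would give two distinct members of $\mathcal D$ with infinite intersection. So $\prec$ is well-founded. Fix a countable ordinal $\alpha$ greater than all its ranks.

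Given $Y$, we define decreasing sets $T_\beta\subseteq T$ and almost decreasing infinite sets $Y_\beta\subseteq Y$, for $\beta\le\alpha$. Start with $T_0=T$ and $Y_0=Y$. For $t\in T_\beta$, put
$$Z_\beta(t)=\{n:\sigma_r(n)=1\text{ for some }r\in T_\beta\text{ extending }t\}.$$
By diagonalization, choose $Y_{\beta+1}\subseteq Y_\beta$ so that it is almost contained in, or almost disjoint from, each $Z_\beta(t)$. Let
$$T_{\beta+1}=\{t\in T_\beta:Y_{\beta+1}\subseteq^*Z_\beta(t)\}.$$
At limits, intersect the $T_\beta$ and take a diagonal pseudointersection of the $Y_\beta$. Using fixed enumerations of $T$ and $\alpha$, all these objects are Borel functions of $Y$.

By induction on $\beta$, every pair in $Q\cap T_\beta^2$ has rank at least $\beta$. For the successor step, if $(t,t')\in Q\cap T_{\beta+1}^2$, then $Z_\beta(t)\cap Z_\beta(t')$ is infinite. This gives a pair in $Q\cap T_\beta^2$ that is $\prec$-below $(t,t')$.

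It follows that the sequences $\sigma_t$ for $t\in T_\alpha$ are pairwise compatible. Let
$$D(Y)=\{n:\sigma_t(n)=1\text{ for some }t\in T_\alpha\}.$$
Let $Y^*=Y_\alpha\cap D(Y)$ if this set is infinite, and $Y^*=Y_\alpha\setminus D(Y)$ otherwise. Then (a) holds.

For (b), let $D\in\mathcal D$, and take a branch of $T$ projecting to $D$. If the branch lies in $T_\alpha$, then $D=D(Y)$. Otherwise there is $\beta<\alpha$ such that the branch lies in $T_\beta$ but has a node $t\notin T_{\beta+1}$. Then $D\subseteq Z_\beta(t)$, and this set is almost disjoint from $Y_{\beta+1}$, hence from $Y^*$. $\square$

**Claim 13:** Under the hypotheses of Theorem 2(c), the construction can be carried out so that $G$ is Borel.

**Proof:** We use the Lusin–Souslin theorem [Ke, 15.1–15.2]: an injective Borel map between standard Borel spaces has Borel range and a Borel inverse.

The choices in Definition 4 can be made as Borel functions of $f$. So the set of letters is Borel, and so is the map $\ell\mapsto p_\ell$. By Claim 5(d), the map $\ell\mapsto dom(p_\ell)$ is injective. Its range $\mathcal D$ is therefore a Borel almost disjoint family, and a letter can be recovered from its domain in a Borel way.

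At stage $j$ of Claim 6, let $X=\{a\in X_j:q_j(a)=a\}$ if this set is infinite, and let $X$ be its complement in $X_j$ otherwise. Apply Claim 12 to $Y=q_j[X]$ and put $Y_j=Y^*$. If $Y^*\subseteq D(Y)\in\mathcal D$, continue with the letter whose domain is $D(Y)$. Otherwise $Y^*$ is almost disjoint from all members of $\mathcal D$, and we stop. If we never stop, take the diagonal pseudointersection.

Thus $B_f$, the itinerary of $f$, and $r_f$ are Borel functions of $f$. So is $U_f$, since it is computed from these objects and from the corresponding data for the finitely many indices occurring in $r_f$.

The reduced words in the letters form a Borel set. Evaluating them in $G$ is a Borel map, which is injective by Claim 10. Its range $G$ is therefore Borel. $\square$

Claims 10, 11 and 13 prove Theorem 2. Taking all factors infinite cyclic gives a new proof of the theorem of [HS2].

## Isomorphism types

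**Corollary 14:** Let $(H_i:i\in2^\omega)$ be nontrivial groups. Their free product is isomorphic to a maximal cofinitary group if and only if every $H_i$ is representable. If the $H_i$ form a Borel family of cofinitary groups, the maximal group can be taken Borel.

**Proof:** Subgroups of cofinitary groups are cofinitary, which gives one direction. For the other, realize each $H_i$ as a cofinitary group and apply Theorem 2 to the groups $\hat H_i$ of Claim 3(b). They share one escape, and they form a Borel family if the $H_i$ do. $\square$

The theorem in the introduction is the case where one factor is $H$ and the others are infinite cyclic. If $H$ is trivial, omit it. It also follows that a free product of at most $\mathfrak c$ representable groups is representable.

**Corollary 15:** Let $H\le S_\infty$ be cofinitary and not oligomorphic. There is a maximal cofinitary group $G=H*F$, where $F\le S_\infty$ is free of rank $\mathfrak c$. If $H$ is Borel, then $G$ can be taken Borel.

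**Proof:** By Claim 3, we may apply Theorem 2 to $H$ together with $\mathfrak c$ copies of one infinite cyclic cofinitary group that has an escape. Then conjugate the resulting group so that its factor isomorphic to $H$ becomes $H$ itself. Again, omit $H$ if it is trivial. $\square$

**Corollary 16:**

a. There are $2^{\mathfrak c}$ pairwise nonisomorphic maximal cofinitary groups.

b. One Borel maximal cofinitary group has a copy of every countably infinite group as a free factor.

c. Every second countable profinite group is isomorphic to a free factor of a Borel maximal cofinitary group.

**Proof:** a. For an infinite set $X$ of primes, let $T_X=\bigoplus_{p\in X}\mathbb Z/p$. This group is representable by its regular action. For each collection $\mathcal X$ of $\mathfrak c$ such sets, Corollary 14 applies to the free product of the $T_X$ with $X\in\mathcal X$. By the Kurosh subgroup theorem, the maximal torsion subgroups of this product are the conjugates of the factors. So its isomorphism type determines $\mathcal X$.

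b. The left regular actions of all group structures on $\omega$ form a Borel family.

c. Take a decreasing neighborhood basis $(V_n)$ of $1$ consisting of open normal subgroups. The action on the disjoint union of the quotients by the $V_n$ is faithful and continuous, so its image is compact. An element outside $V_n$ has no fixed point in the $n$th quotient or any later one, so the action is cofinitary. $\square$

The construction also yields restrictions that apply to all maximal cofinitary groups.

**Corollary 17:** Let $G$ be a maximal cofinitary group. Then:

a. $G$ is oligomorphic.

b. $G$ satisfies no nontrivial group law. In particular, it is neither solvable nor of bounded exponent.

c. $G$ is not locally nilpotent. In particular, it is not a locally finite $p$-group.

**Proof:** a. Otherwise Corollary 15 gives a larger cofinitary group.

b. The closure of $G$ in $S_\infty$ is oligomorphic and satisfies the same laws as $G$. By [Mp], every closed oligomorphic subgroup of $S_\infty$ contains a free group of infinite rank.

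c. By (a), some point $x$ has an infinite orbit, and this orbit carries only finitely many invariant equivalence relations. So there are only finitely many subgroups between the stabilizer $G_x$ and $G$. Take a chain from $G_x$ to $G$ in which each subgroup is maximal in the next. A maximal subgroup of a locally nilpotent group is normal [Ro, 12.1.5], and hence has prime index. If $G$ were locally nilpotent, $G_x$ would have finite index, a contradiction. $\square$

Finally, for abelian factors the condition in Corollary 14 is explicit, by an elementary argument.

**Claim 18:** An abelian group is representable if and only if it is countable or embeds in a product of countably many finite groups. Consequently $S_\infty$ is not representable, which answers a question in [Sc].

**Proof:** Suppose that an abelian cofinitary group has an infinite orbit. An element fixing a point of this orbit fixes the whole orbit, so the group acts freely on it and is countable. If all orbits are finite, the group embeds in a product of countably many finite symmetric groups.

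Conversely, a countable group is representable by its regular action, repeated infinitely often if the group is finite. Subgroups of countable products of finite groups are representable by the proof of Corollary 16(c).

The group $\mathbb Q^\omega$ is uncountable and divisible, so it is not representable. It embeds in $S_\infty$ by acting on countably many disjoint copies of $\mathbb Q$. $\square$
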